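# Uniqueness of the freeze-out hypersurface and of the plasma lifetime in the hydrodynamical analysis of nucleus-nucleus collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volumes and lifetimes of the quark-gluon plasma are usually inferred by fitting parametrized hydrodynamical solutions to hadron data. We prove that for exact data no parametrization is needed. In the smoothness approximation, spectra and two- and three-particle correlations in an arbitrarily small acceptance determine the entire 3+1-dimensional Cooper-Frye source up to a spatial translation. Resonance cascades, viscous corrections and timelike surface elements are allowed. The result requires a nondegeneracy condition, which we prove for generic smooth initial conditions of ideal hydrodynamics. For a given equation of state, the data then fix the initial volume and the lifetime of the plasma. Pair correlations alone leave discrete ambiguities, but for a class of one-step decay schemes they leave no continuous ones.

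## 1 Introduction

The size and lifetime of the quark-gluon plasma (QGP) formed in a nuclear collision have to be inferred from the particles it emits. Ornik, Plümer, Schlei, Strottman and Weiner [1] described CERN/SPS spectra and Bose-Einstein correlations (BEC) with 3+1-dimensional hydrodynamics. For $Pb+Pb$ they obtained an initial QGP volume of 174 fm³ and a lifetime of 3.4 fm/c, within a five-parameter family of initial conditions. They stressed that the freeze-out hypersurface represents the true geometry of the source. They also found that, owing to resonance decays and limited acceptance, the measurements do not even give its maximal effective radii.

Several methods have since been developed. Bayesian analyses explore larger parametrized families [2]. Akkelin, Braun-Munzinger and Sinyukov [3] evolved a fitted freeze-out state backwards in time. Closest to our aim, Stephanov and Yin [4] reconstructed a 1+1-dimensional surface by maximum entropy, neglecting transverse flow and decays, and then reversed the expansion. Source imaging [5] needs no parametrization, but yields only a time-integrated distribution of relative distances.

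To our knowledge it has not been shown that the data single out one hypersurface, and there are well-known reasons for doubt. The mass-shell constraint hides one of the four coordinates, so that unfolding the time structure has been thought to require specific parametrizations [6]. Pair correlations lose the phase of the Fourier transform [7]. Moreover, Białas and Zalewski [8] showed that certain momentum-dependent displacements of the source leave all momentum distributions unchanged.

In the present paper we show that sudden freeze-out from a nearly thermal fluid is enough to overcome these obstacles. The surface, temperature, flow and chemical potentials are all treated as unknown functions. The argument uses three known ideas: phase recovery from triple correlations [9], the role of complex zeros in phase retrieval [10], and the steepness of decay spectra [11]. The new steps are the following:

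- The edge of the initial fireball removes the momentum-dependent displacement.
- A high-momentum argument separates direct emission from the halo and restores the missing coordinate.
- The degenerate flows for which this fails are nongeneric.
- The branch point of a two-body decay controls the phase when only pairs are measured.

## 2 Modeling the hadron source

The fireball occupies a bounded open region $\Omega\subset\{t>0\}$. Its boundary consists of the closure of the initial volume $\Omega_0\subset\{t=0\}$ and the freeze-out hypersurface $\Sigma\subset\{t>0\}$. The closure of $\Sigma$ is a smooth compact hypersurface with edge $\partial\Omega_0\neq\emptyset$. We write $d\Sigma_\mu=N_\mu d\sigma$ for the outward surface element, with $d\sigma$ the Euclidean measure. No symmetry, convexity or connectedness is assumed.

Let $\beta^\mu=u^\mu/T$. Up to a constant factor, each of finitely many massive species $h$ is emitted according to the Cooper-Frye formula [12] with

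$$f_h=f_h^0\,[1+(1+\eta_hf_h^0)\phi_h],\qquad f_h^0=\frac1{e^{\beta\cdot p-\alpha_h}-\eta_h}.\tag{1}$$

Here $\eta_h=\pm1$, or $0$ for Boltzmann statistics, and $\alpha_h<m_h/T$ for bosons. The viscous correction $\phi_h(x,p)$ is a polynomial in $p$ of bounded degree. All fields are smooth up to the edge. For large $E=p^0$,

$$f_h=A_h\,e^{-\beta\cdot p}+O(E^Je^{-2\beta\cdot p}),\qquad A_h=e^{\alpha_h}(1+\phi_h).\tag{2}$$

Throughout, $C$ and $J$ denote positive constants whose values may change. We assume:

**(A1)** $A_h>0$ for a particle at rest in the fluid.

**(A2)** At each point, $\beta$ and the functions $A_h$ of the *measured* species determine all the $f_h$, by the same rule for all sources.

For vanishing chemical potentials, (A2) holds with pions alone. In general chemical equilibrium it holds with pions, kaons and protons. Both statements survive the usual shear correction, because the trace and the traceless part of the quadratic form $A_h$ give $\alpha_h$ and the shear stress separately. A *source* is a surface $\Sigma$ together with these fields.

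Resonances have sharp masses and decay isotropically according to a fixed finite table [13]. In a chain $r_1\to\dots\to r_k\to h$, let $r_j$ have momentum $P_j$, four-velocity $U_j$ and width $\Gamma_j$. In the rest frame of its daughter, $\mathbf U_j=\nu_j\mathbf e$, where the unit vector $\mathbf e$ is isotropic and $\nu_j$ has a finite weight $\mu_j$ of bounded support. This weight is a point mass at some $\nu>0$ for a two-body decay, and is $O(\nu^2)d\nu$ for a many-body decay. Hence $\int\mu_j(d\nu)/\nu<\infty$.

The Fourier transform of the emission function is

$$G_h(p,q)=\int_\Sigma p\cdot d\Sigma\,f_h\,e^{iq\cdot x}+\sum_{\rm chains}\int d\mu\int_\Sigma\frac{P_1\cdot d\Sigma\;f_{r_1}(x,P_1)\,e^{iq\cdot x}}{\prod_j(1-iq\cdot U_j/\Gamma_j)},\tag{3}$$

where $d\mu$ collects the weights and directions of the chain.

We require each chain to have a massive product besides $h$. Then $Q=P_1-p$ has $Q^2$ bounded away from zero, and bounded components in the rest frame of $p$. Thus $Q-\delta_0p$ lies in the forward cone for some fixed $\delta_0>0$, and

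$$\beta\cdot P_1\ge(1+\delta_0)\,\beta\cdot p.\tag{4}$$

Some nondegeneracy is indispensable. If $f_h$ is independent of $x$ and there are no decays, Gauss' theorem shows that (3), for $q\cdot p=0$, depends on $\Omega_0$ only.

To state the condition, let $n=(1,\mathbf n)$ be a null vector. The inverse of the Doppler-shifted temperature along $n$ is $\beta\cdot n$. We call an event $z$ a *dipole point* if, for an open set of directions $\mathbf n$, the light rays through $z$ cross $\Sigma$ transversally at points $x=z+\lambda(\mathbf n)n$, with $\lambda\ne0$ smooth, and

$$\beta(x)\cdot n=b\cdot n\tag{5}$$

for one constant vector $b$. Seen from $z$, this patch of $\Sigma$ has exactly the monopole-plus-dipole pattern of a uniform body.

A source is **regular** if its set of dipole points contains no piece of a smooth hypersurface.

## 3 Discussion of the hydrodynamical sources

Consider ideal hydrodynamics with a smooth equation of state (EOS) and sound speed $0<c_s<1$. As in ref. [1], the EOS does not depend on the baryon density. The equations form a symmetric hyperbolic system $M^\mu(\beta)\partial_\mu\beta=0$ with $M^0>0$ [14]. We use two standard properties of such systems [15]. A smooth solution on a finite time interval persists under small perturbations of the data, with smooth dependence on parameters. Also, perturbations propagate at the characteristic speeds, here inside the light cone.

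Fix $t_1$ and a freeze-out temperature $T_f$. Consider initial data that differ from a uniform state with $0<T<T_f$ by functions with all Sobolev norms finite. Let $\mathcal I$ be the open set of such data for which:

- the solution is smooth up to $t_1$;
- $T>T_f$ somewhere at $t=0$, and $T<T_f$ everywhere at $t=t_1$;
- $T_f$ is a regular value of $T$ and of $T|_{t=0}$.

Each such solution defines a surface and a flow through $\Omega=\{T>T_f,\ 0<t<t_1\}$. A subset of $\mathcal I$ is *residual* if its complement is a countable union of nowhere dense sets. By Baire's theorem it is then dense.

**Proposition 1.** *The initial data without any dipole point are residual in $\mathcal I$. Regular sources are also residual among the data for central symmetric collisions, that is, data with axial and forward-backward symmetry and no azimuthal flow.*

*Proof.* Choose a closed ball $Z$ of events, a closed cap $O$ of directions and a compact interval $I\not\ni0$, all from countable bases. Consider the open set of data for which each segment $z+In$, with $z\in Z$ and $\mathbf n\in O$, lies in $0<t<t_1$, has $n\cdot\partial T\neq0$, and crosses $\Sigma$ at an interior point $x(z,n)$.

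The data for which (5) holds on all of $O$, for some $z\in Z$ and some $b$, form a relatively closed subset. Every dipole point arises from one such choice of $Z,O,I$. It therefore suffices to show that this subset has no interior.

Fix a solution and $z_0\in Z$. Choose nine distinct directions $n_i$ in $O$, with crossings $x_i=z_0+\lambda_in_i$. These points are mutually spacelike, since

$$(x_i-x_j)^2=-2\lambda_i\lambda_j\,n_i\cdot n_j<0.$$

At the time of $x_i$, prescribe a perturbation supported close to $x_i$, with $\delta T=0$ and $\delta\beta\cdot n_i\ne0$ at $x_i$. Evolve it in both time directions with the linearized equations, and call its initial value $\varphi_i$. By causality it vanishes near the other eight points. To first order it does not move $x_i$, because $\delta T=0$ there.

Add $\sum s_i\varphi_i$ to the initial data. The nine quantities $w_i(z,s)=\beta(x(z,n_i))\cdot n_i$ then have an invertible diagonal Jacobian with respect to $s$ at $(z_0,0)$. The Jacobian stays invertible nearby.

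Cover $Z$ by finitely many such neighbourhoods and use all their parameters together, $s\in\mathbb R^d$. In each neighbourhood, the nine equations $w_i(z,s)=b\cdot n_i$ define a manifold of dimension $d+8-9$ in the variables $(s,z,b)$. Its projection to $\mathbb R^d$ has measure zero. For almost every small $s$, no $z\in Z$ therefore satisfies (5) on $O$. This proves the first assertion.

In the symmetric case take $Z$ off the beam axis, and let $\xi$ generate the rotations. The product $\xi\cdot n$ is constant along a ray, and is nonzero for almost all rays through $z_0$. At such rays $\xi$ is not tangent to the surface $\mathbf n\mapsto x(z_0,n)$. This surface therefore projects locally onto a two-dimensional surface in $(t,r,x^3)$, which contains spacelike arcs.

Choose the nine points on a short spacelike arc with $x^3\neq0$. This is possible because, by symmetry, $\Sigma$ is transversal to $x^3=0$. Their symmetry orbits are mutually spacelike, so the perturbations can be taken symmetric.

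A suitable $\delta\beta$ without azimuthal component exists whenever the fluid velocity obeys $v^3\ne n_i^3$ at $x_i$. To ensure this, first apply the same argument to the equations $v^3(x(z,n_i))=n_i^3$, with $\delta T=0$ and $\delta v^3\neq0$. After an arbitrarily small change of the data, every $z\in Z$ has an open set of directions in $O$ with $v^3\neq n^3$, and we choose the arc there.

Generically, then, all dipole points lie on the two-dimensional world sheet of the beam axis. ∎

**Proposition 2.** *Two $C^1$ solutions on $\overline\Omega$ with the same EOS that agree on $\Sigma$ agree throughout $\overline\Omega$.*

*Proof.* This is the usual energy estimate, run backwards. The difference $W=\beta-\beta'$ satisfies $M^\mu(\beta)\partial_\mu W=O(|W|)$. Hence

$$|\partial_\mu(W^TM^\mu W)|\le C\,W^TM^0W.$$

Let $\mathcal E(t)$ be the integral of $W^TM^0W$ over the slice of $\Omega$ at time $t$. Integrate the inequality over the part of $\Omega$ later than $t$. The flux through $\Sigma$ vanishes, also on its timelike parts, so $\mathcal E(t)\le C\int_t^\infty\mathcal E$. Since $\mathcal E=0$ at late times, Gronwall's inequality gives $\mathcal E=0$. ∎

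## 4 Inclusive spectra and Bose-Einstein correlations

We assume chaotic emission, with final-state interactions corrected for, and use the on-shell and smoothness approximations [6]. Let $p$ be the common on-shell momentum of a pair or triplet, and let $g(q)=G_h(p,q)/G_h(p,0)$. Relative momenta are orthogonal to $p$. The observables are

$$\begin{aligned}E\,dN/d^3p&=G_h(p,0),\qquad C_2=1\pm|g(q)|^2,\\ C_3&=1\pm\sum_{i=1}^3|g(q_i)|^2+2\,{\rm Re}\,[g(q_1)g(q_2)g(q_3)],\end{aligned}\tag{6}$$

with $q_1+q_2+q_3=0$ and the lower sign for fermions.

These formulas are the leading order for a large source, with relative momenta of the order of its inverse size. In particular, they omit the momentum-gradient terms in the triplet phase of ref. [7]. An *acceptance* is any nonempty open set of arguments for each observable, on which the spectrum is positive.

**Theorem 1.** *Suppose two regular sources give the same spectrum, $C_2$ and $C_3$ in some acceptance for each measured species. Then, after one spatial translation, they have the same hypersurface, temperature, flow and distributions $f_h$.*

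Together with Proposition 2 this gives the following.

**Corollary.** *For a given EOS, at most one smooth ideal flow with a regular source reproduces the data, up to translation. In particular, for $T_C>T_f$ the data fix the initial QGP volume $|\{\mathbf x:T(0,\mathbf x)>T_C\}|$, the QGP lifetime $\sup\{t:\max_{\mathbf x}T>T_C\}$, and the effective radii at all momenta.*

For the proof, put $\mathbf v=\mathbf p/E$ and label world lines by $\mathbf y=\mathbf x-\mathbf vt$. Since $q^0=\mathbf q\cdot\mathbf v$,

$$G_h(p,q)=E\int d^3y\,F_h(\mathbf y,p)\,e^{-i\mathbf q\cdot\mathbf y}.\tag{7}$$

The two terms of (3) give $F=F^{\rm dir}+F^{\rm dec}$. For almost every $\mathbf y$,

$$F^{\rm dir}(\mathbf y,p)=\sum_j{\rm sgn}(p\cdot N(x_j))\,f(x_j,p),\tag{8}$$

where the $x_j$ are the crossings of the world line with $\Sigma$.

We first show that the halo cannot conceal the edge of the initial fireball. Let

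$$\Delta_{\mathbf a}F(\mathbf y)=F(\mathbf y+\mathbf a)-2F(\mathbf y)+F(\mathbf y-\mathbf a).$$

Following Zygmund's notion of smoothness [16], call a point *rough* if it has no neighbourhood $V$ with $\|\Delta_{\mathbf a}F\|_{L^1(V)}=o(|\mathbf a|)$.

**Lemma 1.** *For almost every $p$, the rough points of $F_h(\cdot,p)$ are exactly the points of $\partial\Omega_0$.*

*Proof.* For fixed $x$, both $p\cdot N(x)$ and $f(x,p)$ are nonzero analytic functions of $p$. By Fubini's theorem, almost every $p$ therefore has two properties. The set $\Sigma_p=\{p\cdot N=0\}$ has measure zero in $\Sigma$, and $f\ne0$ almost everywhere on $\partial\Omega_0$. Outside $\Sigma_p$, the projection $x\mapsto\mathbf y$ of $\Sigma$ is a local diffeomorphism.

*Direct particles.* Extend $f$ smoothly into $\Omega$. Gauss' theorem gives

$$F^{\rm dir}=1_{\Omega_0}f|_{t=0}+\int_0^\infty dt\,[1_\Omega(\partial_t+\mathbf v\cdot\nabla)f](t,\mathbf y+\mathbf vt).$$

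The gradient of the second term is a bounded function plus the projection of a bounded density on $\Sigma$. This projection is an integrable function, because $\Sigma_p$ has measure zero. A function with integrable gradient has $\|\Delta_{\mathbf a}\,\cdot\|_1=o(|\mathbf a|)$, by smooth approximation. The first term jumps across $\partial\Omega_0$ and is rough exactly there.

*Decay products.* It remains to show that $\|\Delta_{\mathbf a}F^{\rm dec}\|_1=o(|\mathbf a|)$. We work in the rest frame of $p$, which changes $\mathbf y$ linearly.

Write the proper decay times of a chain as $\rho\theta_j/\Gamma_j$ with $\sum\theta_j=1$. Then $\rho$ is independent of $\theta$ and has density proportional to $\rho^{k-1}e^{-\rho}$. The total displacement has length $\rho\ell_1$, where

$$\ell_j=\Big|\sum_{i\ge j}\theta_i\mathbf U_i/\Gamma_i\Big|.$$

Average over $\rho$ and over common rotations of the chain. Each surface element then contributes a profile $\ell_1^{-3}\kappa(\mathbf r/\ell_1)$ centred on its projection, with

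$$\kappa(\mathbf r)=r^{k-3}e^{-r}\psi(\mathbf r/r).$$

The angular function $\psi$ is an average of $P_1\cdot N\,f_{r_1}$ over rotations about $\mathbf r$, and is uniformly bounded in $C^2$. Thus $|\kappa|\le Cr^{-2}$ and $|\nabla^2\kappa|\le Cr^{-4}$. Splitting the integral at $r=2|\mathbf a|$ gives $\|\Delta_{\mathbf a}\kappa\|_1\le C|\mathbf a|$. For the rescaled profile the bound is $C|\mathbf a|/\ell_1$.

The mean of $1/\ell_1$ is finite. Indeed, at fixed $\nu_j$ and $U_{j+1},\dots,U_k$, we have $\mathbf U_j={\rm const}+\nu_j\Lambda\mathbf e$. Here $\Lambda$ is the spatial block of a boost, and it shortens no vector. The potential of a uniformly charged sphere gives the first of the bounds

$$\langle1/\ell_j\rangle_{\mathbf e}\le\frac{\Gamma_j}{\theta_j\nu_j},\qquad\langle1/\ell_j\rangle_{\mathbf e}\le\frac C{\nu_j\ell_{j+1}}.$$

The second follows from the first if $\ell_{j+1}\le2\theta_j\max|\mathbf U_j|/\Gamma_j$, and from $\ell_j\ge\ell_{j+1}/2$ otherwise. Apply the second bound for $j=1,2,\dots$ until an index with $\theta_j\ge1/k$ is reached, and then the first. The remaining factors $1/\nu_j$ are integrable.

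Finally choose a smooth cutoff $0\le\chi\le1$, compactly supported in $\Sigma\setminus\Sigma_p$, with $\int(1-\chi)d\sigma<\epsilon$. The part of $F^{\rm dec}$ weighted by $1-\chi$ contributes at most $C\epsilon|\mathbf a|$. The part weighted by $\chi$ is an average of translates of uniformly smooth, compactly supported functions, and contributes $O(|\mathbf a|^2)$. Since $\epsilon$ is arbitrary, the claim follows. ∎

The next lemma restores the coordinate lost through the mass-shell constraint.

**Lemma 2.** *Let two regular sources satisfy*

$$F'_h(\mathbf y,p)=F_h\big(\epsilon_h(\mathbf y-\mathbf a_h(p)),p\big),\qquad\epsilon_h=\pm1,\tag{9}$$

*for all measured $h$ and almost all $p$. Then they differ by a spatial translation.*

*Proof.* By Lemma 1, $\partial\Omega_0'=\mathbf a_h(p)+\epsilon_h\partial\Omega_0$. A nonempty compact set is invariant under no nonzero translation, so $\mathbf a_h$ is constant almost everywhere. By continuity of (3), eq. (9) holds with this constant for all $p$.

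Suppose first that all $\epsilon_h=1$. The shift is then common to all species, and after a translation $F_h=F_h'$.

*Bounding the halo.* Call a point of $\Sigma\cap\Sigma'$ *matched* if the outward normals, $\beta$ and all distributions agree there. The other points of either surface form relatively open sets, whose union we call $D$. Assume $D\ne\emptyset$, and let $w_*>0$ be the infimum of $\beta\cdot n$ over $D$ and all directions, using each surface's own $\beta$.

Matched points give identical contributions to (3), decays included. By (4), for large $E$,

$$\|F_h^{\rm dir}-F_h'^{\,\rm dir}\|_1=\|F_h^{\rm dec}-F_h'^{\,\rm dec}\|_1\le CE^Je^{-\bar wE},\qquad\bar w=(1+\delta_0)w_*.\tag{10}$$

We show that the left side cannot be this small.

*Separating the crossings.* Some light ray crosses $D$ transversally at a point with $\beta\cdot n<\bar w$. By Sard's theorem, after a small displacement it meets both surfaces only transversally and misses their edges. Nearby lines, null or timelike, then have finitely many crossings $x_j$, which depend smoothly on the line.

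On the nearby light rays put $w_j=\beta(x_j)\cdot n$. Pass to a smaller connected open set of rays on which any two of the $w_j$ are either everywhere different or identical.

Suppose $w_j\equiv w_k$ with $j\neq k$. If $x_j\ne x_k$ on some ray, hold $z=x_k$ fixed and vary the direction. Then (5) holds at $x_j$ with $b=\beta(z)$. This works for every $z$ in an open piece of a hypersurface, contrary to regularity.

Hence $x_j\equiv x_k$, and these crossings sweep out an open piece shared by $\Sigma$ and $\Sigma'$. At each of its points $(\beta-\beta')\cdot n=0$ for an open set of directions, so $\beta=\beta'$. In particular, at most two crossings share an exponent. Shrinking the set of rays again, we may take each such pair to be matched throughout or unmatched throughout.

Now insert (2) in (8) and subtract the two sources. There are three kinds of terms:

- A matched pair cancels exactly.
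- A single crossing has amplitude $\pm A_h$ or $\pm A'_h$, which is nonzero by (A1).
- An unmatched pair has amplitude $\pm(A_h-A'_h)$ if the normals agree, and $\pm(A_h+A_h')$ otherwise. By (A2) or (A1), respectively, this is a nonzero function of $p$ for some measured $h$.

*The leading term.* The remaining terms have distinct exponents, and the smallest is below $\bar w$. Let $x_0$ be its crossing point on one of the rays. Choose $h$ so that its amplitude $\mathcal A(x_0,\cdot)$ is nonzero. Turning the ray slightly about $x_0$, we can arrange that $\mathcal A(x_0,p)$ does not vanish identically along

$$p=m_h(\cosh Y,\mathbf n\sinh Y).$$

Let $w_0$ be the exponent on this ray.

Take $\delta>0$ small, with $w_0+2\delta<\bar w$, and then a small surface patch $V$ around $x_0$. For large $Y$, on the lines of velocity $\mathbf v$ through $V$,

$$F_h^{\rm dir}-F_h'^{\,\rm dir}=\mathcal A(x,p)e^{-\beta(x)\cdot p}+O\big(E^Je^{-(w_0+2\delta)E}\big),\qquad\beta(x)\cdot p\le(w_0+\delta)E,$$

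where $x\in V$ is the crossing.

The amplitude is a finite sum $\sum_lc_l(x)e^{lY}$ whose coefficients do not all vanish on $V$. Its highest nonzero term gives $\int_V|\mathcal A|\,d\sigma\ge C^{-1}E^{-J}$. By transversality, the Jacobian $d^3y/d\sigma$ is bounded below. Therefore

$$\|F_h^{\rm dir}-F_h'^{\,\rm dir}\|_1\ge C^{-1}E^{-J}e^{-(w_0+\delta)E},$$

which contradicts (10). Thus $D$ is empty and the sources coincide.

*Excluding the reflection.* Suppose $\epsilon_h=-1$ for some species. The direct part of $F_h(\mathbf a_h-\mathbf y,p)$ is a signed sum like (8) over the inverted surface $(0,\mathbf a_h)-\Sigma$, which carries the same values of $\beta$. This surface is again regular. It lies in $t<0$ and so is disjoint from $\Sigma'$.

Let $D$ consist of both entire surfaces. Inversion preserves $L^1$ norms, so (10) still holds. All crossings are single, and the argument above yields a contradiction from this species alone. ∎

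*Proof of Theorem 1.* Parametrize $q$ and the chain momenta in the rest frame of $p$. The integrations in (3) run over compact sets, and no denominator vanishes for real arguments. Hence $G_h$ is real analytic in $(p,q)$. The data in the acceptance therefore determine, for all arguments,

$$G_h(p,0),\qquad|G_h|^2,\qquad{\rm Re}\,\Pi,\qquad\text{where }\Pi=\prod_{i=1}^3G_h(p,q_i).$$

They also determine $({\rm Im}\,\Pi)^2$. The domain is connected, so analyticity forces either $\Pi'=\Pi$ everywhere or $\Pi'=\overline\Pi$ everywhere.

For almost every $p$ we have $G_h(p,0)\ne0$. Near $q=0$, put $\chi=G'_h/G_h$ in the first case and $\chi=G'_h/\overline{G_h}$ in the second. Then $|\chi|=1$ and $\chi(q_1+q_2)=\chi(q_1)\chi(q_2)$, so $\chi=e^{-i\mathbf q\cdot\mathbf a_h(p)}$. The relation between $G'_h$ and $G_h$ extends to all $q$ by analyticity. This is (9), and Lemma 2 applies. ∎

Triplets cannot be dropped from Theorem 1. Take a source without dipole points, which exists by Proposition 1. Place three disjoint copies either at $0,\mathbf d,3\mathbf d$ or at $0,2\mathbf d,3\mathbf d$. The two resulting sources are regular and are not translates of each other. Their spectra and pair correlations agree, because $|1+z+z^3|=|1+z^2+z^3|$ for $|z|=1$.

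This ambiguity is discrete. We now show that continuous ambiguities can be excluded with spectra and pair correlations alone, the kinds of observable used in ref. [1]. Call $\nu_{\max}/\Gamma$ the *decay length* of a channel, and combine channels with identical masses and width. We assume for each measured species:

**(B1)** It is fed by one-step decays only. The many-body weights have densities analytic for $0<\nu<\nu_{\max}$, as for three-body decays with constant matrix elements.

**(B2)** One channel is a two-body decay of a resonance with Boltzmann statistics, and its decay length $\ell$ differs from those of all other channels. Candidates are $\rho\to\pi\pi$, $K^*\to K\pi$ and $\Delta\to N\pi$.

**(B3)** The amplitude of the halo of this channel,

$$\int_\Sigma P\cdot d\Sigma\,f_r(x,P)\,e^{\boldsymbol\omega\cdot\mathbf x/\ell},\tag{11}$$

does not vanish identically in $(p,\boldsymbol\omega)$. Here $\mathbf x$ and the unit vector $\boldsymbol\omega$ along $\mathbf P$ refer to the rest frame of $p$.

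Condition (B3) can fail only by exact cancellation against negative Cooper-Frye contributions.

**Theorem 2.** *Let a family of regular sources depend continuously on $s\in[0,1]$, the surfaces in the $C^1$ sense and the fields uniformly. Assume (B1) and (B2), and (B3) at $s=0$. If the spectra and $C_2$ in some acceptance are independent of $s$, all the sources are spatial translates of one another.*

*Proof.* By analyticity, $G(p,0)$ and (11) are nonzero at $s=0$ on a dense open set of $(p,\boldsymbol\omega)$. Fix such a pair and put $q=(0,\zeta\boldsymbol\omega)$ in the rest frame of $p$. Then $G(\zeta)$ is holomorphic off the imaginary axis and near zero. Let a tilde denote the substitution $\zeta\to-\zeta$. The data determine $G\widetilde G$.

The distinguished channel contributes

$$\frac12\int_{-1}^1\frac{\gamma(c,\zeta)\,dc}{1+i\ell\zeta c},$$

where $\gamma$ is the weighted surface integral in (3), without the denominator, averaged over the azimuth of $\mathbf P$ at fixed $c=\mathbf e\cdot\boldsymbol\omega$. This average is even in $\sqrt{1-c^2}$. For Boltzmann statistics $\gamma$ is therefore entire, and it is bounded by $Ce^{C|\zeta|}$ for complex $|c|\le1$.

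Subtract the value of the numerator at the pole. The contribution becomes a function holomorphic for $\zeta\neq0$ plus $BL$, with

$$B(\zeta)=\gamma\Big(\frac i{\ell\zeta},\zeta\Big),\qquad L(\zeta)=\frac{\arctan\ell\zeta}{\ell\zeta}.\tag{12}$$

The function $B$ is holomorphic for $\zeta\ne0$. Its value at $i/\ell$ is a positive multiple of (11), so $B_0\not\equiv0$.

Every other channel has the form $\int d\lambda\,R(\lambda,\zeta)/(1+i\zeta\lambda)$, with $\lambda=\nu c/\Gamma$. For a two-body channel, $R$ is analytic in $\lambda$ except at the ends of its support. For a many-body channel,

$$R(\lambda,\zeta)=\frac\Gamma2\int_{\Gamma|\lambda|}^{\nu_{\max}}\frac{\mu(d\nu)}\nu\,\gamma_\nu(\Gamma\lambda/\nu,\zeta),$$

which by (B1) is analytic except at those ends and at zero. By (B2), each $R$ is thus analytic near $\lambda=\pm\ell$. Deforming the contour continues these contributions through $\zeta=\pm i/\ell$ from either side.

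In a right half-disc at $i/\ell$ we consequently have

$$G=H+BL,\qquad\widetilde G=H_-+\widetilde BL,$$

with $H$ and $H_-$ holomorphic in the full disc. Circling $i/\ell$ produces infinitely many branches of $L$. Hence each coefficient of the quadratic polynomial $G\widetilde G$ in $L$ is fixed by the data. In particular $B\widetilde B$ and $H\widetilde B+H_-B$ are independent of $s$.

The sum and the product of $G_s/B_s$ and $\widetilde G_s/\widetilde B_s$ are then independent of $s$. Thus $G_s/B_s$ equals one of two fixed meromorphic functions, and by continuity it equals $G_0/B_0$. This gives

$$G_s=\Phi_sG_0,\qquad\Phi_s=B_s/B_0.$$

The zeros of $B_s$ lie in the fixed discrete zero set of $B_0\widetilde B_0$. By the argument principle their multiplicities do not change with $s$. So $\Phi_s$ is holomorphic and free of zeros for $\zeta\ne0$. Near zero it equals $G_s/G_0$, so it is entire, with $\Phi_s(0)=1$.

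The mean of $\log|B_s|$ over the circle $|\zeta|=r$ is convex in $\log r$, and is therefore at least $-C\log r$ for large $r$. Also $\log|B_s|\le Cr$ there. The mean of $\big|\log|\Phi_s|\big|$ is thus $O(r)$, which forces the harmonic function $\log|\Phi_s|$ to be affine. Since $|\Phi_s|=1$ on the real axis, $\Phi_s=e^{-ia\zeta}$ with $a$ real.

Differentiating at zero shows that $a$ is the component along $\boldsymbol\omega$ of the shift of the centroid of $F$. By continuity in $(p,\boldsymbol\omega)$ we obtain (9) with $\epsilon_h=1$. Lemma 2 completes the proof. ∎

## 5 Summary

We have shown that the inference from hadron data to the freeze-out geometry, made in ref. [1] within a five-parameter model, has at most one answer among all regular sources. Spectra and two- and three-particle correlations in any open acceptance fix the hypersurface and its fields, in spite of the resonance halo. Regularity holds for generic smooth ideal flows, also within the class of central symmetric collisions. For a given EOS, the initial QGP volume and the QGP lifetime are then determined. Under (B1)–(B3), pair data alone already exclude every continuous degeneracy other than translation.

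These are uniqueness statements for exact data described by (3) and (6). They do not cover hadronic rescattering or averages over fluctuating events, and the backward evolution assumes a flow without shocks. The EOS remains an input, as is known to be necessary in exactly solvable models [17].

We give no new numerical values for the SPS, and we have not tested the regularity of the particular solution of ref. [1]. Analytic continuation amplifies errors, so the warning of ref. [1] about limited acceptance keeps its practical force. Error bounds remain open, as does the question whether pairs alone determine a single connected fireball.
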